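\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,cite}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Continuum many limit varieties of monoids]{Continuum many locally finite\\ limit varieties of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A limit variety is a minimal non-finitely based variety. We construct explicitly continuum many locally finite limit varieties of monoids. They all contain the same groups and the same aperiodic monoids, and these form two Cross varieties. We also prove a dichotomy. For a finite group $G$, the variety generated by the Rees matrix semigroups over $G$ with an identity adjoined is Cross if $G$ is nilpotent, and it has continuum many limit subvarieties otherwise. The construction also gives continuum many locally finite limit varieties of semigroups.
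\end{abstract}

\maketitle

\section{Introduction and summary}
\label{sec:intro}

A variety is \emph{finitely based} when finitely many identities suffice to define it. A minimal non-finitely based variety is called a \emph{limit variety}. By Zorn's lemma, all subvarieties of a variety are finitely based exactly when none of them is a limit variety. So a basic question about any class of algebras is how many limit varieties it has and whether they can be listed. The survey~\cite{Volkov-01} gives the background for semigroups and monoids.

For monoids, this question has been studied mainly in the \emph{aperiodic} case, where all subgroups are trivial. The first examples are due to Jackson~\cite{Jackson-05}, Zhang and Luo~\cite{Zhang-Luo-19} and Gusev~\cite{Gusev-20}. Gusev and O.~Sapir proved that there are exactly seven limit varieties of $\mathcal J$-trivial monoids~\cite{Gusev-Sapir-22}. Later they brought the number of aperiodic examples to fourteen and confined any further ones to a single explicit variety~\cite{Gusev-Sapir-25}. For semigroups, an explicit example was found by Volkov~\cite{Volkov-82}, and countable series by M.~Sapir~\cite{Sapir-91} and by Lee and Volkov~\cite{Lee-Volkov-11}.

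For groups, Newman~\cite{Newman-71} proved that infinitely many limit varieties exist, and an explicit one was recently constructed by Gao and Zhou~\cite{Gao-Zhou-26}. Kozhevnikov~\cite{Kozhevnikov-12} proved that there are continuum many limit varieties of periodic groups. His varieties are not given explicitly and are not locally finite. To our knowledge, no uncountable family of locally finite limit varieties of groups, monoids or semigroups was known before.

The difficulty of the group case is the usual reason for restricting attention to aperiodic monoids (see~\cite[Section~1]{Gusev-Sapir-25}). One might therefore hope to list the limit varieties of monoids once the groups are under control, for instance when they all lie in the variety generated by one finite group. We show that this fails for every finite non-nilpotent group, already for the symmetric group $S_3$.

To state the results we fix some notation. Let $G$ be a group and $P\colon\Lambda\times I\to G$ a matrix with non-empty sets $\Lambda$ of rows and $I$ of columns. The \emph{Rees matrix semigroup} $S(G,P)$ is the set $I\times G\times\Lambda$ with the product
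$$
(i,g,\lambda)(j,h,\mu)=(i,\,gP(\lambda,j)h,\,\mu).
$$
Adjoining a new identity element gives the \emph{Rees matrix monoid} $M(G,P)$.

Let $p$ and $q$ be distinct primes, let $\zeta$ be a primitive $q$th root of unity over $\mathbb F_p$, and let $K=\mathbb F_p(\zeta)$. Put $D=D_{p,q}=K\rtimes\langle\zeta\rangle$, where $\zeta$ acts on the additive group of $K$ by multiplication. Thus $D_{3,2}\cong S_3$. For a matrix $P$ over $\mathbb Z_q$, let $\zeta^P$ be the matrix with entries $\zeta^{P(\lambda,i)}$. For an irrational number $\alpha\in(0,1/6)$, put
$$
s_m=s_m(\alpha)=\lfloor(m+1)\alpha\rfloor-\lfloor m\alpha\rfloor\in\{0,1\}\qquad(m\in\mathbb N=\{1,2,\dots\}),
$$
and define an $\mathbb N\times\mathbb N$ matrix over $\mathbb Z_q$ by
$$
A_\alpha(k,m)=
\begin{cases}
0&\text{if }m<k,\\
1&\text{if }m=k,\\
1+s_m&\text{if }m=k+1,\\
s_m&\text{if }m>k+1.
\end{cases}
$$
Let $\mathbf V_\alpha$ be the monoid variety generated by $M(D,\zeta^{A_\alpha})$. Our main result is as follows.

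\begin{theorem}
\label{main}
For any distinct primes $p$ and $q$, the varieties $\mathbf V_\alpha$, where $\alpha\in(0,1/6)$ is irrational, are pairwise distinct limit varieties of monoids. They are locally finite and not finitely generated.
\end{theorem}

A variety is \emph{small} if it has finitely many subvarieties. A small, finitely based, finitely generated variety is called \emph{Cross}. The groups in $\mathbf V_\alpha$ form the variety generated by $D$, and the aperiodic members of $\mathbf V_\alpha$ form the variety of regular band monoids. Both varieties are Cross, and neither depends on $\alpha$.

The next theorem determines the finite groups over which Rees matrix monoids behave in this way. For a finite group $G$, let $\mathbf R(G)$ be the variety generated by all the monoids $M(G,P)$.

\begin{theorem}
\label{dichotomy}
Let $G$ be a finite group. The variety $\mathbf R(G)$ is finitely based and locally finite. If $G$ is nilpotent, then $\mathbf R(G)$ is Cross, and so it has no limit subvarieties. Otherwise $\mathbf R(G)$ has continuum many limit subvarieties.
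\end{theorem}

Theorem~\ref{main} also has a semigroup counterpart.

\begin{corollary}
\label{semigroups}
The semigroups $S(D,\zeta^{A_\alpha})$ generate continuum many locally finite limit varieties of semigroups.
\end{corollary}

The closest earlier result on Rees matrix semigroups is Ka\v{d}ourek's theorem~\cite{Kadourek-06} that there are continuum many varieties of completely simple semigroups with metabelian subgroups. It implies that some limit variety of such semigroups exists, but it does not identify or count them. The combinatorial part of our argument uses two ideas from the theory of hereditary classes. The matrices $A_\alpha$ are modelled on the graphs that Oudrar, Pouzet and Zaguia~\cite{Oudrar-Pouzet-Zaguia-22} attach to uniformly recurrent words. The proof of Lemma~\ref{proper classes} adapts Pouzet's method~\cite{Pouzet-72} of obtaining finitely many forbidden substructures from a labelled well-quasi-order.

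There are five further sections. Section~\ref{sec:prelim} introduces a finitely based variety $\mathbf U_n$ containing all Rees matrix monoids over groups of exponent dividing $n$. In Section~\ref{sec:transfer} we show that its subvarieties are generated by bands, groups and Rees matrix monoids. Section~\ref{sec:lattice} describes the subvarieties of a certain variety $\mathbf W\subseteq\mathbf R(D)$ by classes of matrices over $\mathbb Z_q$. Section~\ref{sec:classes} studies the classes that come from the matrices $A_\alpha$, and Section~\ref{sec:proofs} completes the proofs.

\section{Preliminaries}
\label{sec:prelim}

The monoid variety generated by a monoid $M$ is denoted by $\var M$. Words are written in bold. The set of letters of a word $\mathbf w$ is denoted by $\con(\mathbf w)$. For a set $T$ of letters, $\mathbf w_T$ is the result of \emph{deleting} from $\mathbf w$ all letters in $T$. In a group we write $a^b=b^{-1}ab$ and $(a,b)=a^{-1}a^b$. For a semigroup $S$, the monoid $S^1$ is always obtained by adjoining a new identity element.

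\begin{remark}
\label{deletion}
Let $\mathbf V$ be a monoid variety containing the two-element semilattice. The two sides of any identity of $\mathbf V$ have the same letters, and deleting letters gives identities of $\mathbf V$ again. Hence $S^1\in\mathbf V$ if and only if $S$ satisfies all identities of $\mathbf V$ with non-empty sides.\qed
\end{remark}

We use three known results. The third concerns the variety $\mathbf{ReB}$ of \emph{regular band monoids}, which is defined by $x^2\approx x$ and $xyzx\approx xyxzx$.

\begin{lemma}[{\cite{Oates-Powell-64}}]
\label{OP}
Every finite group generates a Cross variety.\qed
\end{lemma}

\begin{lemma}[{\cite[Lemma~6.1]{Jackson-05}}]
\label{small}
A variety that is small and locally finite is generated by a finite algebra.\qed
\end{lemma}

\begin{lemma}[{\cite[Proposition~4.7]{Wismath-86}}]
\label{bands}
The variety $\mathbf{ReB}$ has five subvarieties. It is generated by the monoids $L^1$ and $R^1$, where $L$ and $R$ are the two-element left zero and right zero semigroups.\qed
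\end{lemma}

Clearly, $(I\times\Lambda)^1\in\mathbf{ReB}$ for every rectangular band $I\times\Lambda$.

\begin{lemma}
\label{pullback}
Let $P\colon\Lambda'\times I'\to G$ and $Q\colon\Lambda\times I\to G$ be related by
$$
Q(\lambda,i)=r_\lambda\, P(\rho\lambda,\kappa i)\,c_i
$$
for some maps $\rho\colon\Lambda\to\Lambda'$, $\kappa\colon I\to I'$ and elements $r_\lambda,c_i\in G$. Then $M(G,Q)$ lies in $\mathbf{ReB}\vee\var M(G,P)$.
\end{lemma}

\begin{proof}
The map $(i,g,\lambda)\mapsto(\kappa i,c_igr_\lambda,\rho\lambda)$ defines a homomorphism from $M(G,Q)$ to $M(G,P)$. Together with the projection onto $(I\times\Lambda)^1$, it separates points.
\end{proof}

When $\rho$ and $\kappa$ are identity maps, this homomorphism is an isomorphism. So we may always \emph{normalize} $P$ at a chosen row $\lambda_0$ and column $i_0$, that is, make their entries equal to~$1$. To do so, replace $P(\lambda,i)$ by $P(\lambda,i_0)^{-1}P(\lambda,i)P(\lambda_0,i)^{-1}P(\lambda_0,i_0)$.

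Let $X$ be a set of letters, $g=(g_x)_{x\in X}$ a family in $G$, and $Q\colon X\times X\to G$ a matrix. For a word $\mathbf w=x_1\cdots x_k$ over $X$, put
$$
h_j=g_{x_1}\cdots g_{x_j},\qquad \nu(\mathbf w;g,Q)=\prod_{j=2}^k h_{j-1}\,Q(x_{j-1},x_j)\,h_{j-1}^{-1}.
$$
Then $g_{x_1}Q(x_1,x_2)g_{x_2}\cdots Q(x_{k-1},x_k)g_{x_k}=\nu(\mathbf w;g,Q)\,h_k$. A \emph{pullback} of $P$ to $X$ is a matrix of the form $Q(x,y)=P(\rho x,\kappa y)$. For such $Q$, the element $\nu(\mathbf w;g,Q)\,h_k$ is the middle coordinate of the value of $\mathbf w$ in $S(G,P)$ under $x\mapsto(\kappa x,g_x,\rho x)$. This gives the following criterion.

\begin{lemma}
\label{criterion}
Let $\mathbf u$ and $\mathbf v$ be non-empty words over $X$ with the same first letter and the same last letter. Then $S(G,P)$ satisfies $\mathbf u\approx\mathbf v$ if and only if $G$ satisfies it and $\nu(\mathbf u;g,Q)=\nu(\mathbf v;g,Q)$ for all families $g$ and all pullbacks $Q$ of $P$ to $X$.\qed
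\end{lemma}

Fix $n\ge2$, and let $M$ be a monoid satisfying
\begin{equation}
\label{basic}
x^{n+1}\approx x,\qquad (xy)^n\approx(x^ny^n)^n,\qquad (xyzx)^n\approx(xyxzx)^n.
\end{equation}
By the first identity, $M$ is a union of groups, and Green's relation $\mathcal H$ is given by $a^n=b^n$. By the other two, $\mathcal H$ is a congruence and $\overline M=M/\mathcal H$ lies in $\mathbf{ReB}$. For an idempotent $e\in M$, let $H_e$ be its $\mathcal H$-class, and put
$$
M_e=\{a\in M\mid eae\in H_e\}=\{a\in M\mid \bar e\bar a\bar e=\bar e\}.
$$
Since $\overline M\in\mathbf{ReB}$, this set is a submonoid, and it contains every factor of every element of $H_e$. For $a,b,c\in M_e$ we define elements of the group $H_e$ by
$$
[a]=eae,\qquad \langle a,b\rangle=[a]^{-1}[ab][b]^{-1},\qquad \delta(a,c,b)=\langle ac,b\rangle\langle c,b\rangle^{-1}.
$$
Note that $[1]=\langle1,b\rangle=\langle a,1\rangle=e$ and that $[a]=a$ for $a\in H_e$.

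A \emph{bracket law} is an equation between group words in expressions $[\mathbf w]$, where the $\mathbf w$ are monoid words in some letters $x_1,\dots,x_k$. It \emph{holds} in $M$ if it is true in $H_e$ for every idempotent $e$ and all values of the letters in $M_e$.

Modulo~\eqref{basic}, each bracket law is equivalent to one monoid identity. To obtain it, take a new letter $z$ and put $\mathbf e=(zx_1\cdots x_kz)^n$. Replace the group identity by $\mathbf e$, each $[\mathbf w]$ by $\mathbf{ewe}$, and inverses by $(n-1)$th powers. Under any substitution, the value $e$ of $\mathbf e$ is an idempotent and the values of the $x_j$ lie in $M_e$. Every such situation arises, by taking $z=e$. We therefore treat bracket laws as identities.

The next lemma is a direct calculation.

\begin{lemma}
\label{brackets}
Let $G$ have exponent dividing $n$. Then $M=M(G,P)$ satisfies~\eqref{basic}. Let $e\ne1$ be an idempotent of $M$ with outer coordinates $i_0$ and $\lambda_0$, and let $P$ be normalized at $\lambda_0$ and $i_0$. Then $M_e=M$, the middle coordinate identifies $H_e$ with $G$, and
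$$
[(i,g,\lambda)]=g,\qquad\langle(i,g,\lambda),(j,h,\mu)\rangle=P(\lambda,j).
$$
In particular, $\delta(a,c,b)$ is trivial whenever $c\ne1$.\qed
\end{lemma}

Let $\mathbf U_n$ be the variety defined by~\eqref{basic} and the bracket laws
\begin{gather}
\label{content}
\delta(x,acdb,y)=\delta(x,adcb,y),\qquad\delta(x,ac^2b,y)=\delta(x,acb,y),\\
\label{ends}
\delta(x,xc,y)=\delta(x,cy,y)=1,\\
\label{commutators}
\bigl(\delta(x,c,y)^{[a]},\,\delta(x',d,y')^{[b]}\bigr)=\bigl(\delta(x,cd,y)^{[a]},\,\delta(x',cd,y')^{[b]}\bigr),\\
\label{central}
\bigl(\delta(x,cd,y)^{[a]},\,[c]\bigr)=1.
\end{gather}
In $M(G,P)$ the group of units is trivial, and a product equals $1$ only if all its factors do. So Lemma~\ref{brackets} shows that $M(G,P)\in\mathbf U_n$ whenever the exponent of $G$ divides $n$.

\section{Varieties generated by Rees matrix monoids}
\label{sec:transfer}

This section is devoted to the following statement and its consequences.

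\begin{proposition}
\label{transfer}
Let $\mathbf V\subseteq\mathbf U_n$. If $\mathbf{ReB}\nsubseteq\mathbf V$, then $\mathbf V$ is generated by its bands and its groups. If $\mathbf{ReB}\subseteq\mathbf V$, then $\mathbf V$ is generated by the Rees matrix monoids that it contains.
\end{proposition}

We begin with two lemmas.

\begin{lemma}
\label{local monoid}
Let $M\in\mathbf V\subseteq\mathbf U_n$, let $e\in M$ be an idempotent, and let $P_e$ be the $M_e\times M_e$ matrix with entries $P_e(a,b)=\langle a,b\rangle$.
\begin{itemize}
\item[\textup{(i)}] If some entry of $P_e$ differs from $e$, then $\mathbf{ReB}\subseteq\mathbf V$.
\item[\textup{(ii)}] If $\mathbf{ReB}\subseteq\mathbf V$, then $M(H_e,P_e)\in\mathbf V$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\langle a,b\rangle\ne e$. If $ea\in H_e$, then $ea=eae$ and $[ab]=[a][b]$, a contradiction. Hence $\{\bar e,\bar e\bar a\}$ is a two-element right zero subsemigroup of $\overline M$. Dually, $\{\bar e,\bar b\bar e\}$ is a two-element left zero subsemigroup. Now apply Lemma~\ref{bands}.

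(ii) Define $\theta\colon S(H_e,P_e)\to M$ by $\theta(b,g,a)=b\,[b]^{-1}g\,[a]^{-1}a$. This is a homomorphism, because $[a]^{-1}ab'[b']^{-1}=\langle a,b'\rangle$. Moreover, $e\,\theta(b,g,a)\,e=g$. So $\theta$ and the projection onto the outer coordinates embed $M(H_e,P_e)$ into $M\times(M_e\times M_e)^1$, where $M_e\times M_e$ is regarded as a rectangular band.
\end{proof}

The second lemma is a non-commutative form of M\"obius inversion.

\begin{lemma}
\label{splitting}
Let $X$ be a finite set and $\Omega$ any set. Suppose that elements $a_Z$ of a group are given for all $a\in\Omega$ and $Z\subseteq X$, and that
$$
(a_Z,b_{Z'})=(a_{Z\cup Z'},b_{Z\cup Z'})\quad\text{for all }a,b\in\Omega\text{ and }Z,Z'\subseteq X.
$$
Then the subgroup they generate contains elements $a(T)$, for $a\in\Omega$ and $T\subseteq X$, such that $a(T)$ commutes with $b(T')$ whenever $T\ne T'$, and $a_Z=\prod_{T\supseteq Z}a(T)$. Moreover, $a(T)$ is given by a group word, independent of $a$, in the elements $a_Z$ with $Z\supseteq T$.
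\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $X=\varnothing$ being trivial. Take $z\in X$. For $Z\subseteq X\setminus\{z\}$, put $a''_Z=a_{Z\cup\{z\}}$ and $a'_Z=a_Z(a''_Z)^{-1}$. The hypothesis gives $(a''_Z,b_{Z'})=(a''_Z,b''_{Z'})$, which means that $a''_Z$ commutes with $b'_{Z'}$. Therefore
$$
(a_Z,b_{Z'})=(a'_Z,b'_{Z'})\,(a''_Z,b''_{Z'}).
$$
The family $(a''_Z)$ satisfies the hypothesis over $X\setminus\{z\}$. By this equality, so does the family $(a'_Z)$. The two families generate subgroups that commute elementwise. Apply the induction hypothesis to both, and put $a(T)=a'(T)$ and $a(T\cup\{z\})=a''(T)$ for $T\subseteq X\setminus\{z\}$.

The last assertion follows from the product formula by downward induction on $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{transfer}]
We may assume that $\mathbf V$ is not a group variety. Then it contains the two-element semilattice. Let $\mathbf V'$ be the variety generated by the monoids named in the statement. In both cases $\mathbf V'$ contains all bands and groups of $\mathbf V$. Indeed, in the second case $L^1$, $R^1$ and $G^1$, for any group $G\in\mathbf V$, are Rees matrix monoids in $\mathbf V$, and $G$ is a homomorphic image of $G^1$.

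Let $\mathbf u\approx\mathbf v$ hold in $\mathbf V'$, and put $X=\con(\mathbf u)=\con(\mathbf v)$. Fix a substitution of elements of some $M\in\mathbf V$ for the letters in $X$. We use the same symbols for words and their values. Since $\overline M\in\mathbf V'$, the values of $\mathbf u$ and $\mathbf v$ lie in one $\mathcal H$-class $G=H_e$. The values of all letters then lie in $M_e$, and we must prove that $[\mathbf u]=[\mathbf v]$. The group $G$ lies in $\mathbf V$, so it satisfies $\mathbf u\approx\mathbf v$.

If $\mathbf{ReB}\nsubseteq\mathbf V$, then $a\mapsto[a]$ is a homomorphism from $M_e$ to $G$ by Lemma~\ref{local monoid}(i), and we are done. So let $\mathbf{ReB}\subseteq\mathbf V$.

\smallskip

\emph{Step} 1: \emph{the matrices $P_T$}. Let $x,y\in X$, and let $\mathbf c$ be a word over $X$. By~\eqref{content}, the element $\delta(x,\mathbf c,y)$ depends only on $x$, $y$ and $Z=\con(\mathbf c)$. Denote it by $\delta_Z(x,y)$. By~\eqref{commutators}, Lemma~\ref{splitting} applies to the elements $\delta_Z(x,y)^g$, indexed by $(x,y,g)\in X\times X\times G$. We obtain matrices $P_T\colon X\times X\to G$, for $T\subseteq X$, with
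\begin{equation}
\label{factorization}
\delta_Z(x,y)=\prod_{T\supseteq Z}P_T(x,y).
\end{equation}
By the last assertion of that lemma, the element attached to $(x,y,g)$ and $T$ is $P_T(x,y)^g$, and it is a group word in the elements $\delta_Z(x,y)^g$ with $Z\supseteq T$. Let $G_T$ be the normal closure in $G$ of the entries of $P_T$. Then:
\begin{itemize}
\item[(a)] $G_T$ and $G_{T'}$ commute elementwise if $T\ne T'$;
\item[(b)] $P_T(x,y)$ is trivial if $x\in T$ or $y\in T$, by~\eqref{ends};
\item[(c)] $[z]$ centralizes $G_T$ if $z\in T$, by~\eqref{central}.
\end{itemize}

\smallskip

\emph{Step} 2: \emph{the monoids $M(G,P_T)$ lie in $\mathbf V$}. We have $\delta_Z(x,y)=P_e(x\mathbf c,y)\langle\mathbf c,y\rangle^{-1}$ for a fixed word $\mathbf c$ with $\con(\mathbf c)=Z$. So $M(G,\delta_Z)\in\mathbf V$ by Lemmas~\ref{local monoid}(ii) and~\ref{pullback}.

Let $\mathbf s\approx\mathbf t$ be an identity of $\mathbf V$ with non-empty sides. It holds in $G$. Its sides have the same first letter and the same last letter, because $\mathbf{ReB}\subseteq\mathbf V$. Fix a family $g$ in $G$ indexed by its letters, and two maps $\rho,\kappa$ from its letters to $X$. Let $Q_T$ be the corresponding pullback of $P_T$. Lemma~\ref{criterion} for $S(G,\delta_Z)$, together with~\eqref{factorization} and~(a), gives
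$$
\prod_{T\supseteq Z}\nu(\mathbf s;g,Q_T)=\prod_{T\supseteq Z}\nu(\mathbf t;g,Q_T)\quad\text{for all }Z\subseteq X.
$$
By downward induction, $\nu(\mathbf s;g,Q_T)=\nu(\mathbf t;g,Q_T)$ for all $T$. Lemma~\ref{criterion} and Remark~\ref{deletion} now give $M(G,P_T)\in\mathbf V$.

\smallskip

\emph{Step} 3: \emph{the value of a word}. Put $g_x=[x]$ for $x\in X$. Let $\mathbf w=x_1\cdots x_k$ be a word over $X$, and let $h_j=g_{x_1}\cdots g_{x_j}$. The definitions give
$$
[\mathbf w]=\Bigl(\,\prod_{j=2}^k h_{j-1}f_jh_{j-1}^{-1}\Bigr)h_k,
$$
where
$$
f_j=\langle x_1\cdots x_{j-1},x_j\rangle=\prod_{i=1}^{j-1}\delta(x_i,\,x_{i+1}\cdots x_{j-1},\,x_j).
$$
Substitute~\eqref{factorization} and use~(a) to collect the factors belonging to each $T$. The part of $f_j$ belonging to $T$ is the product of the $P_T(x_i,x_j)$ over those $i<j$ for which $x_{i+1},\dots,x_{j-1}\in T$. By~(b), such a factor is trivial unless the positions $i$ and $j$ both survive in $\mathbf w_T$, and then they are adjacent in $\mathbf w_T$. The centralizer of $G_T$ is normal in $G$. So, by~(c), the letters in $T$ may be omitted from the conjugating elements $h_{j-1}$. Hence
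\begin{equation}
\label{value}
[\mathbf w]=\Bigl(\,\prod_{T\subseteq X}\nu(\mathbf w_T;g,P_T)\Bigr)\,g_{x_1}\cdots g_{x_k}.
\end{equation}

By Step~2, each $M(G,P_T)$ lies in $\mathbf V'$ and so satisfies $\mathbf u_T\approx\mathbf v_T$. Thus $\nu(\mathbf u_T;g,P_T)=\nu(\mathbf v_T;g,P_T)$ for all $T$. Since $G$ satisfies $\mathbf u\approx\mathbf v$, formula~\eqref{value} gives $[\mathbf u]=[\mathbf v]$.
\end{proof}

\begin{corollary}
\label{R(G)}
Let $G$ be a finite group of exponent dividing $n$. Then $\mathbf R(G)$ consists of the monoids in $\mathbf U_n$ whose subgroups all lie in $\var G$. It is finitely based and locally finite.
\end{corollary}

\begin{proof}
The class in question is defined within $\mathbf U_n$ by the laws $w([x_1],\dots,[x_k])=1$, where $w=1$ runs over a finite basis of $G$ (Lemma~\ref{OP}). It contains $\mathbf R(G)$. By Proposition~\ref{transfer}, it is generated by monoids $M(H,P)$ with $H\in\var G$. Such a group $H$ is an image of a subgroup $H'$ of a direct power of $G$. Lift $P$ to a matrix $P'$ over $H'$. Then $M(H,P)$ is an image of $M(H',P')$, which embeds in a product of Rees matrix monoids over $G$. So the class equals $\mathbf R(G)$.

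A $k$-generated submonoid of any $M(G,P)$ has at most $k^2|G|+1$ elements. This uniform bound makes $\mathbf R(G)$ locally finite.
\end{proof}

The completely simple semigroups whose subgroups have exponent dividing $n$ form the semigroup variety $\mathcal{CS}_n$ defined by $x^{n+1}\approx x$ and $(xyx)^n\approx x^n$. Up to isomorphism, they are the Rees matrix semigroups over such groups (see~\cite{Petrich-Reilly-99}). For a subvariety $\mathcal X$ of $\mathcal{CS}_n$, let $\mathcal X^1$ be the monoid variety generated by all $S^1$ with $S\in\mathcal X$.

\begin{corollary}
\label{CS}
Let $\mathcal X$ be a subvariety of $\mathcal{CS}_n$.
\begin{itemize}
\item[\textup{(i)}] $\mathcal X=\{S\in\mathcal{CS}_n\mid S^1\in\mathcal X^1\}$.
\item[\textup{(ii)}] If $\mathcal X^1$ is finitely based, then so is $\mathcal X$.
\item[\textup{(iii)}] If $\mathcal X$ is finitely based and contains all rectangular bands, then $\mathcal X^1$ is finitely based.
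\end{itemize}
\end{corollary}

\begin{proof}
For a semigroup identity $\sigma$, let $\mathbf z$ be the product of its letters, and let $\sigma^*$ be obtained by replacing each letter $x$ by $x(\mathbf zx)^n$. Let $S\in\mathcal{CS}_n$. Then $S$ satisfies $x(\mathbf zx)^n\approx x$. Under a substitution in $S^1$, the words $x(\mathbf zx)^n$ either all take the value $1$ or all take values in $S$. Hence $S$ satisfies $\sigma$ if and only if $S^1$ satisfies $\sigma^*$. This proves~(i).

By~(i), $\mathcal X$ is defined within $\mathcal{CS}_n$ by the identities with non-empty sides obtained from a basis of $\mathcal X^1$ by deleting sets of letters. This proves~(ii).

For~(iii), let $\sigma$ run over a finite basis of $\mathcal X$. The identities $\sigma^*$ define a subvariety of $\mathbf U_n$ that contains $\mathbf{ReB}$. Its Rees matrix monoids are exactly the $S^1$ with $S\in\mathcal X$. By Proposition~\ref{transfer}, it equals $\mathcal X^1$.
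\end{proof}

\section{The subvariety lattice of $\mathbf W$}
\label{sec:lattice}

Fix $D=D_{p,q}$ and $n=pq$. Let $\mathbf W$ be the subvariety of $\mathbf R(D)$ defined by the bracket laws
\begin{equation}
\label{W}
\langle x,y\rangle^q=1,\qquad\bigl(\langle x,y\rangle,\langle x',y'\rangle\bigr)=1.
\end{equation}
It is finitely based and locally finite by Corollary~\ref{R(G)}. For a matrix $P$ over $\mathbb Z_q$ we write $M(P)=M(D,\zeta^P)$. By Lemma~\ref{brackets}, $M(P)\in\mathbf W$.

For matrices $P$ and $Q$ over $\mathbb Z_q$, write $Q\preceq P$ if
\begin{equation}
\label{order}
Q(\lambda,i)=p^jP(\rho\lambda,\kappa i)+r_\lambda+c_i
\end{equation}
for some integer $j$ with $0\le j<q$, some maps $\rho$ and $\kappa$ from the rows and columns of $Q$ to those of $P$, and some $r_\lambda,c_i\in\mathbb Z_q$. This relation is a quasi-order.

A matrix is \emph{flat} if its entries have the form $r_\lambda+c_i$. Equivalently, the difference of any two rows, or of any two columns, is constant. A flat matrix has rank at most~$2$, and a non-flat matrix has a non-flat $2\times2$ submatrix.

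A class $\mathcal C$ of finite matrices over $\mathbb Z_q$ is \emph{closed} if it contains a non-flat matrix and contains every finite $Q$ such that $Q\preceq P$ for some $P\in\mathcal C$. It is \emph{finitely defined} if there is a finite set $\mathcal F$ of finite matrices such that $\mathcal C$ consists of the finite $P$ with $Q\npreceq P$ for all $Q\in\mathcal F$. Let $\mathbf V(\mathcal C)$ be the variety generated by the monoids $M(P)$ with $P\in\mathcal C$.

\begin{proposition}
\label{L(W)}
There is a small finitely based variety $\mathbf W_0\subseteq\mathbf W$ such that $\mathcal C\mapsto\mathbf V(\mathcal C)$ is an order isomorphism from the closed classes onto the subvarieties of $\mathbf W$ not contained in $\mathbf W_0$. The variety $\mathbf V(\mathcal C)$ is finitely based if and only if $\mathcal C$ is finitely defined.
\end{proposition}

The proof rests on two lemmas. Put $E=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$ and $N=M(\langle\zeta\rangle,\zeta^E)$.

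\begin{lemma}
\label{generators}
Every variety $\mathbf V\subseteq\mathbf W$ is generated by its bands, its groups, the monoid $N$ if $N\in\mathbf V$, and the monoids $M(P)\in\mathbf V$ with $P$ finite and non-flat. If $P$ is non-flat, then $\var M(P)$ contains $N$ and all bands and groups of $\mathbf W$.
\end{lemma}

\begin{proof}
We first show that $\var M(\langle\zeta\rangle,\zeta^P)=\var N$ for every finite non-flat $P$. After normalization, $P$ has a $2\times2$ submatrix with exactly one non-zero entry. An automorphism of $\langle\zeta\rangle$ identifies the corresponding submonoid with $N$.

Conversely, write $P=P_1+\dots+P_l$, where each $P_j$ has one entry $1$ and all other entries $0$. Since $\mathbf{ReB}\subseteq\var N$, Lemma~\ref{pullback} gives $M(\langle\zeta\rangle,\zeta^{P_j})\in\var N$. The product of these monoids contains the Rees matrix monoid over $\langle\zeta\rangle^l$ with matrix $(\zeta^{P_1},\dots,\zeta^{P_l})$. Multiplication of the $l$ coordinates maps this monoid onto $M(\langle\zeta\rangle,\zeta^P)$. This proves the equality. The second assertion of the lemma follows, because $\var M(P)$ also contains $\mathbf{ReB}$ and $D$.

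For the first assertion we may assume that $\mathbf{ReB}\subseteq\mathbf V$, by Proposition~\ref{transfer}. Then $\mathbf V$ is generated by monoids $M(H,Q)$ with $H\in\var D$. By local finiteness we may take $H$ and $Q$ finite, and we normalize $Q$. A subdirect decomposition of $H$ induces one of $M(H,Q)$. So we may also assume that $H$ is trivial or subdirectly irreducible.

We have $H=H_p\rtimes H_q$, where $H_p$ is an elementary abelian $p$-group and $H_q$ is an elementary abelian $q$-group. If $H_p$ is non-trivial, then it is an irreducible $H_q$-module by Maschke's theorem. It is also faithful, since the kernel of the action is normal in $H$. Hence $H_q$ is cyclic. It follows that $H$ is trivial, or cyclic of order $p$ or $q$, or isomorphic to $D$.

If all entries of $Q$ equal $1$, then $M(H,Q)\in\mathbf{ReB}\vee\var H$. Otherwise, by~\eqref{W} and Lemma~\ref{brackets}, the entries generate a subgroup of order $q$. Then $M(H,Q)$ is isomorphic to $M(\langle\zeta\rangle,\zeta^P)$ or to $M(P)$ for some non-flat $P$. In the former case it generates $\var N$.
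\end{proof}

\begin{lemma}
\label{excluding}
For every finite matrix $Q$ over $\mathbb Z_q$ there is an identity $\varepsilon_Q$ that holds in $M(P)$ if and only if $Q\npreceq P$. If $Q$ is non-flat, then $\varepsilon_Q$ holds in $N$ and in all bands and groups of $\mathbf W$.
\end{lemma}

\begin{proof}
Let $Q$ be a $\Lambda\times I$ matrix. After adding a flat matrix, we may assume that it has a zero row $\lambda_1$ and a zero column $i_1$. Consider the group algebra over $\mathbb F_p$ of the elementary abelian $q$-group with basis $t_{\lambda i}$, where $(\lambda,i)\in\Lambda\times I$. It is a direct product of fields.

Each $\Lambda\times I$ matrix $R$ over $\mathbb Z_q$ defines a homomorphism $\chi_R\colon t_{\lambda i}\mapsto\zeta^{R(\lambda,i)}$ from this algebra to $K$. The maps $\chi_R$ and $\chi_Q$ have the same kernel exactly when they differ by an automorphism of $K$, that is, when $Q=p^jR$ for some $j$. So there is an idempotent $f$ such that $\chi_R(f)=1$ if $Q=p^jR$ for some $j$, and $\chi_R(f)=0$ otherwise.

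Write $f=\sum_m k_m m$, where $m$ runs over monomials in the $t_{\lambda i}$ and $0\le k_m<p$. Let $\widehat m$ be the result of replacing each $t_{\lambda i}$ in $m$ by $\langle x_\lambda,y_i\rangle$. Define $\varepsilon_Q$ to be the bracket law
$$
\prod_m\bigl(\widehat m\,[z]^q\,\widehat m^{-1}\bigr)^{k_m}=1.
$$

Evaluate this law in $M(P)$ at an idempotent $e\ne1$ with outer coordinates $i_0$ and $\lambda_0$. By Lemma~\ref{brackets}, $\langle x_\lambda,y_i\rangle=\zeta^{R(\lambda,i)}$, where $R(\lambda,i)=P'(\rho\lambda,\kappa i)$ and $P'$ is $P$ normalized at $\lambda_0$ and $i_0$. Here $\rho\lambda$ is the third coordinate of $x_\lambda$, or $\lambda_0$ if $x_\lambda=1$, and $\kappa i$ is defined dually. The element $[z]^q$ ranges over the subgroup $K$ of $D$. The left side of the law is this element multiplied by the scalar $\chi_R(f)$. Thus $\varepsilon_Q$ fails in $M(P)$ if and only if $Q=p^jR$ for some choice of $\lambda_0,i_0,\rho,\kappa$ and $j$.

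This condition implies $Q\preceq P$. Conversely, suppose that~\eqref{order} holds. Use the same $\rho$, $\kappa$ and $j$, with $\lambda_0=\rho\lambda_1$ and $i_0=\kappa i_1$. Then $Q-p^jR$ is a flat matrix with a zero row and a zero column, so it is zero.

Finally, $[z]^q$ is trivial in $N$ and in all bands. The groups of $\mathbf W$ lie in $\var M(P)$ for the $1\times1$ zero matrix $P$, and $Q\npreceq P$ if $Q$ is non-flat.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{L(W)}]
Define $\mathbf W_0$ within $\mathbf W$ by the identities $\varepsilon_Q$ for all non-flat $2\times2$ matrices $Q$. By Lemmas~\ref{generators} and~\ref{excluding}, a subvariety of $\mathbf W$ lies in $\mathbf W_0$ exactly when it contains no $M(P)$ with $P$ non-flat. Such a subvariety is determined by its bands, its groups, and whether it contains $N$. So $\mathbf W_0$ is small by Lemmas~\ref{OP} and~\ref{bands}.

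Let $\mathbf V\subseteq\mathbf W$ and $\mathbf V\nsubseteq\mathbf W_0$. Then $\mathbf{ReB}\subseteq\mathbf V$. Let $\mathcal C(\mathbf V)$ be the class of finite $P$ with $M(P)\in\mathbf V$. The Frobenius map induces an automorphism of $D$ sending $\zeta$ to $\zeta^p$, so $M(P)\cong M(pP)$. Together with Lemma~\ref{pullback}, this shows that $\mathcal C(\mathbf V)$ is closed. By Lemma~\ref{generators}, $\mathbf V=\mathbf V(\mathcal C(\mathbf V))$.

If $\mathcal C$ is closed and $Q\notin\mathcal C$ is finite, then $\varepsilon_Q$ holds in $\mathbf V(\mathcal C)$ and fails in $M(Q)$. Hence $\mathcal C(\mathbf V(\mathcal C))=\mathcal C$. Both maps preserve inclusion, so they are mutually inverse order isomorphisms.

Suppose that $\mathcal C$ is defined by a finite set $\mathcal F$. The identities $\varepsilon_Q$ with $Q\in\mathcal F$ define a subvariety $\mathbf V$ of $\mathbf W$ with $\mathcal C(\mathbf V)=\mathcal C$. So $\mathbf V(\mathcal C)=\mathbf V$ is finitely based.

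Conversely, suppose that $\mathbf V(\mathcal C)$ has a basis in $k$ letters. If $P\notin\mathcal C$ is finite, then some $k$ elements of $M(P)$ violate an identity of this basis. They lie in $M(P')$ for a submatrix $P'$ with at most $k$ rows and at most $k$ columns, and $P'\notin\mathcal C$. So $\mathcal C$ is defined by the matrices of such sizes that lie outside it.
\end{proof}

\section{The classes $\mathcal C_\alpha$}
\label{sec:classes}

Throughout this section, $\alpha$ and $\beta$ are irrational numbers in $(0,1/6)$. Let $\mathcal C_\alpha$ be the class of finite matrices $Q\preceq A_\alpha$. The matrix $A_\alpha$ is unitriangular, so $\mathcal C_\alpha$ contains matrices of arbitrarily large rank. In particular, it is a closed class.

\begin{proposition}
\label{classes}
The classes $\mathcal C_\alpha$ are pairwise distinct. None of them is finitely defined, but every closed class properly contained in one of them is finitely defined.
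\end{proposition}

The sequence $s_1s_2\cdots$ is a Sturmian word of slope $\alpha$. We use three standard properties of such words (see~\cite[Chapter~2]{Lothaire-02}):
\begin{itemize}
\item[(S1)] the number of ones among any $k$ consecutive terms differs from $k\alpha$ by less than~$1$;
\item[(S2)] there are exactly $k+1$ different factors of length $k$;
\item[(S3)] every factor occurs in every sufficiently long factor.
\end{itemize}
Call column $m$ of $A_\alpha$ \emph{light} if $s_m=0$ and \emph{heavy} if $s_m=1$. By~(S1), there are at least five light columns between any two heavy ones.

Rows and columns will be called \emph{lines}. We list the lines of $A_\alpha$ in the order
$$
\text{column }1,\ \text{row }1,\ \text{column }2,\ \text{row }2,\ \dots
$$
and call two lines \emph{neighbours} if they are consecutive in this list. Each entry of $A_\alpha$ is then the sum of two terms, each equal to $0$ or $1$. The first is $1$ when the row and the column are neighbours. The second is $1$ when the column is heavy and comes after the row.

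A finite set $Y$ of lines splits into \emph{runs}, that is, maximal subsets of consecutive lines. The \emph{type} of a run is the word that records, for each of its lines in order, whether it is a row, a light column or a heavy column. Lines in different runs are never neighbours. This gives the following observation.

\begin{remark}
\label{runs}
The submatrix $A_\alpha[Y]$ on the lines in $Y$ is determined by the sequence of types of the runs of $Y$, in a way that does not depend on $\alpha$.\qed
\end{remark}

\begin{lemma}
\label{proper classes}
Every closed class $\mathcal D\subsetneq\mathcal C_\alpha$ is finitely defined.
\end{lemma}

\begin{proof}
Some finite submatrix of $A_\alpha$ lies outside $\mathcal D$. By~(S3) and Remark~\ref{runs}, there is $l$ such that every $l$ consecutive lines of $A_\alpha$ carry a copy of it. Let $P\in\mathcal D$, and write
\begin{equation}
\label{representation}
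P(\lambda,i)=p^jA_\alpha(\rho\lambda,\kappa i)+r_\lambda+c_i.
\end{equation}
Let $Y$ be the set of lines in the images of $\rho$ and $\kappa$. Choosing one preimage for each line in $Y$ shows that $A_\alpha[Y]\preceq P$. Hence all runs of $Y$ have fewer than $l$ lines. In particular, only finitely many types of runs arise from members of $\mathcal D$.

Call a finite matrix \emph{critical} if it lies outside $\mathcal D$ while all its proper submatrices lie in $\mathcal D$. The critical matrices define $\mathcal D$. So it suffices to show that there are only finitely many of them, up to permutations of rows and columns.

A critical matrix $Q$ is non-flat, so it has at least two rows. Delete one row $\lambda^*$, and fix a representation~\eqref{representation} of the remaining matrix $P\in\mathcal D$. Give each row $\lambda$ of $P$ the colour $r_\lambda$, and each column $i$ the colour $(c_i,Q(\lambda^*,i))$. To each run of $Y$ attach a \emph{label}. It consists of the type of the run and of a vector that gives, for each line of the run and each colour, the number of preimages of that line having that colour. The \emph{code} of $Q$ is the sequence of labels of the runs of $Y$.

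Order the labels by requiring equal types and componentwise inequality of the vectors. By Dickson's lemma, this is a well-quasi-order. Higman's lemma~\cite{Higman-52} states that the finite sequences over a well-quasi-order are well-quasi-ordered by termwise domination by a subsequence.

Suppose that there are infinitely many critical matrices. Then there are two of them, $Q$ and $Q'$, with the same exponent $j$, such that $Q$ has fewer lines than $Q'$ and the code of $Q$ is dominated by a subsequence of the code of $Q'$. Match the corresponding runs, and map the preimages of each line injectively to preimages of the matched line, preserving colours. Also map the deleted row of $Q$ to the deleted row of $Q'$. By Remark~\ref{runs}, formula~\eqref{representation} and the choice of colours, this map preserves all entries. So $Q$ is a proper submatrix of $Q'$ up to permutations. This is impossible, since both are critical.
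\end{proof}

\begin{lemma}
\label{slope}
If $\mathcal C_\beta\subseteq\mathcal C_\alpha$, then $\beta\le\alpha$.
\end{lemma}

\begin{proof}
Choose heavy columns $a<b$ of $A_\beta$ with $l=b-a+1>22$. Let $B$ be the submatrix of $A_\beta$ with rows and columns $a,\dots,b$. It is unitriangular, so it has rank $l$ over $\mathbb Z_q$. For a light column $m$ of $B$, the definition of $A_\beta$ gives:
\begin{itemize}
\item[(A)] column $m$ has the entry $1$ in rows $m-1$ and $m$, and $0$ elsewhere;
\item[(B)] rows $m-1$ and $m$ differ exactly in columns $m-1$ and $m+1$.
\end{itemize}
Since $B\in\mathcal C_\alpha$, it has a representation of the form~\eqref{representation}. Let $Y$ be the set of images of its lines. Adding a flat matrix changes the rank by at most $2$. Hence the images of $\rho$ and $\kappa$ each have at least $l-2$ elements.

\smallskip

\emph{Step} 1: \emph{gaps in $Y$ occur only near its ends}. Take a line of $A_\alpha$ that is not in $Y$. Divide the lines of $B$ into two \emph{sides}, according to whether their images come before or after this line. We claim that one side has at most $10$ lines. Suppose that both have at least $11$.

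Images of lines on different sides are not neighbours. So the block of $B$ formed by the rows of either side and the columns of the other side is flat or empty. If a side had at most $4$ rows, then its columns would span a space of dimension at most $4+2$. Since $B$ is invertible, that side would have at most $6$ columns, and so at most $10$ lines. The same argument applies with rows and columns interchanged. Thus each side has at least $5$ rows and at least $5$ columns.

The difference of two columns on one side is constant on the rows of the other side, and dually. We obtain the following rule.
\begin{itemize}
\item[($*$)] If two columns on one side differ in at most four rows, then those rows are on that side. The same holds with rows and columns interchanged.
\end{itemize}

Let $h<h'$ be consecutive heavy columns of $B$. There are at least five light columns between them. Three of these are on one side, so two of them, $m$ and $m'\ge m+2$, are on one side. By~(A) and~($*$), rows $m-1$ and $m$ are on that side too.

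Call a light column $k$ \emph{anchored} if it is on that side together with rows $k-1$ and $k$. Thus $m$ is anchored. If $k$ is anchored, then columns $k-1$ and $k+1$ are on the same side, by~(B) and~($*$). If column $k+1$ is light, it differs from column $k$ exactly in rows $k-1$ and $k+1$, so it is anchored by~($*$). Similarly, if column $k-1$ is light, it is anchored. It follows that all the columns $h,\dots,h'$ are on one side.

This holds for every pair of consecutive heavy columns, and $a$ and $b$ are heavy. So all columns of $B$ are on one side. This contradiction proves the claim.

\smallskip

\emph{Step} 2: \emph{counting light columns}. Order the lines of $B$ by the positions of their images, breaking ties arbitrarily. Let $J$ be the interval of lines of $A_\alpha$ from the image of the eleventh line to the image of the eleventh line from the end. By Step~1, $J\subseteq Y$. The interval $J$ contains the images of all but at most $20$ lines of $B$, so it contains at least $l-22$ columns. For each light column in $J$ choose one preimage, and let $C$ be the resulting set of columns of $B$. By~(S1),
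$$
|C|>(1-\alpha)(l-22)-1.
$$

Two light columns of $A_\alpha$ differ in at most $4$ rows. These rows have at most $6$ preimages in total, because the image of $\rho$ has at least $l-2$ elements. So the difference of any two columns in $C$ is constant outside at most $6$ rows.

Now let $h$ and $h'$ be heavy columns of $B$ with $h\ge a+8$ and $h'\ge h+9$. Column $h'$ minus column $h$ equals $0$ in rows $a,\dots,h-2$ and equals $1$ in rows $h+1,\dots,h'-2$. Each of these ranges has at least $7$ rows, so $h$ and $h'$ cannot both lie in $C$. Heavy columns are at distance at least $6$ from one another. Hence $C$ has at most two heavy columns $h\ge a+8$, and at most two with $h<a+8$. By~(S1), $B$ has fewer than $(1-\beta)l+1$ light columns. Therefore
$$
(1-\alpha)(l-22)-1<(1-\beta)l+5.
$$
Since $l$ can be arbitrarily large, $\beta\le\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{classes}]
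In view of Lemmas~\ref{proper classes} and~\ref{slope}, we only have to show that $\mathcal C_\alpha$ is not finitely defined. Suppose that it is defined by a set $\mathcal F$ of finite matrices, each with at most $k$ columns.

All $k+1$ factors of length $k$ of the word $s_1(\alpha)s_2(\alpha)\cdots$ occur in some finite prefix. Since $\alpha$ is irrational, this prefix does not change when $\alpha$ is replaced by a sufficiently close irrational $\beta\in(\alpha,1/6)$. By~(S2), the words of slopes $\alpha$ and $\beta$ have the same factors of length at most $k$.

Let $Y$ be a finite set of lines of $A_\beta$ with at most $k$ columns. By~(S3), the type of each run of $Y$ occurs in $A_\alpha$ arbitrarily far along the list of lines. By Remark~\ref{runs}, $A_\beta[Y]$ is therefore a submatrix of $A_\alpha$. So $Q\preceq A_\beta$ with $Q\in\mathcal F$ would give $Q\in\mathcal C_\alpha$, which is impossible. Hence $\mathcal C_\beta\subseteq\mathcal C_\alpha$, contrary to Lemma~\ref{slope}.
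\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{dichotomy}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
The monoid $M(A_\alpha)$ is the directed union of the monoids $M(P)$, where $P$ runs over the finite submatrices of $A_\alpha$. By Lemma~\ref{pullback} and the isomorphism $M(P)\cong M(pP)$, it follows that $\mathbf V_\alpha=\mathbf V(\mathcal C_\alpha)$. This variety lies in $\mathbf W$, so it is locally finite. By Propositions~\ref{L(W)} and~\ref{classes}, the varieties $\mathbf V_\alpha$ are pairwise distinct and non-finitely based.

Let $\mathbf V$ be a proper subvariety of $\mathbf V_\alpha$. If $\mathbf V\subseteq\mathbf W_0$, then $\mathbf V$ is finitely based, as is every subvariety of a small finitely based variety. Otherwise $\mathbf V=\mathbf V(\mathcal D)$ for a closed class $\mathcal D\subsetneq\mathcal C_\alpha$, and $\mathbf V$ is finitely based by the same two propositions. So $\mathbf V_\alpha$ is a limit variety.

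Suppose that a finite monoid generates $\mathbf V_\alpha$. By local finiteness, it lies in $\var M(P)$ for a single finite submatrix $P$ of $A_\alpha$. By Lemma~\ref{excluding}, every $Q\in\mathcal C_\alpha$ then satisfies $Q\preceq P$. This is impossible, because the ranks of the matrices in $\mathcal C_\alpha$ are unbounded.
\end{proof}

The argument also gives a basis of $\mathbf V_\alpha$. It consists of the finite basis of $\mathbf W$ and the identities $\varepsilon_Q$ for all finite $Q\npreceq A_\alpha$.

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
The first assertion is part of Corollary~\ref{R(G)}.

Suppose that $G$ is not nilpotent. By Schmidt's theorem~\cite[Satz~III.5.2]{Huppert-67}, a minimal non-nilpotent subgroup of $G$ has the form $H\rtimes\langle x\rangle$. Here $H$ is a $p$-group, $x$ has order a power of a prime $q\ne p$, the element $x^q$ is central, and $x$ acts irreducibly and non-trivially on the Frattini quotient $H/\Phi(H)$. The quotient of this subgroup by $\Phi(H)\langle x^q\rangle$ is isomorphic to $D_{p,q}$. So $\mathbf R(D_{p,q})\subseteq\mathbf R(G)$ by Corollary~\ref{R(G)}, and Theorem~\ref{main} gives continuum many limit subvarieties.

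Now let $G$ be nilpotent of class at most $c$, where $c\ge1$. By Lemma~\ref{small}, it suffices to prove that $\mathbf R(G)$ is small. By Proposition~\ref{transfer} and Lemmas~\ref{OP} and~\ref{bands}, only finitely many of its subvarieties do not contain $\mathbf{ReB}$. For the others we adapt the standard commutator argument for nilpotent varieties of groups (see~\cite[Chapter~3]{Neumann-67}).

Let $F$ be the free group of $\var G$ on the generators $g_j$ and $t_{\lambda i}$, where $j,\lambda,i\in\mathbb N$. The substitution $g_j\mapsto[z_j]$, $t_{\lambda i}\mapsto\langle x_\lambda,y_i\rangle$ turns each equation $w=1$ with $w\in F$ into a bracket law. We say that $g_j$ \emph{involves} the letter $z_j$, and that $t_{\lambda i}$ involves $x_\lambda$ and $y_i$. For $\mathbf{ReB}\subseteq\mathbf V\subseteq\mathbf R(G)$, let $\Gamma(\mathbf V)$ be the subgroup of those $w\in F$ whose laws hold in $\mathbf V$.

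The group $\Gamma(\mathbf V)$ determines $\mathbf V$. Indeed, let $\mathbf u\approx\mathbf v$ be an identity of $\mathbf V$ with non-empty sides, its letters being indexed by natural numbers. By Lemmas~\ref{local monoid}(ii) and~\ref{criterion}, the elements $\mathbf u(g)\mathbf v(g)^{-1}$ and $\nu(\mathbf u;g,t)\nu(\mathbf v;g,t)^{-1}$ lie in $\Gamma(\mathbf V)$. Suppose that $\Gamma(\mathbf V)=\Gamma(\mathbf V')$ and $M(H,P)\in\mathbf V'$. Then $S(H,P)$ satisfies $\mathbf u\approx\mathbf v$ by Lemmas~\ref{brackets} and~\ref{criterion}. Hence $M(H,P)\in\mathbf V$ by Remark~\ref{deletion}. Proposition~\ref{transfer} gives $\mathbf V'\subseteq\mathbf V$, and equality follows by symmetry.

It remains to count the groups $\Gamma(\mathbf V)$. For a letter $s$, let $d_s$ be the endomorphism of $F$ that kills the generators involving $s$ and fixes the others. These endomorphisms are idempotent and commute. They preserve $\Gamma(\mathbf V)$, because $d_s$ corresponds to substituting $1$ for $s$.

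Let $w\in\Gamma(\mathbf V)$. Apply the factorization $w=\bigl(w\,d_s(w)^{-1}\bigr)\,d_s(w)$ successively for all letters $s$ involved in $w$. This writes $w$ as a product of elements $w'\in\Gamma(\mathbf V)$ of the following kind: there is a finite set $\Sigma$ of letters such that $d_s(w')=1$ for $s\in\Sigma$ and $d_s(w')=w'$ for $s\notin\Sigma$. In particular, $w'$ can be written using only generators whose letters lie in $\Sigma$.

Suppose that $|\Sigma|>2c$ and that $w'$ lies in the term $\gamma_k(F)$ of the lower central series, with $k\le c$. The operator $\prod_{s\in\Sigma}(1-d_s)$ on the abelian group $\gamma_k(F)/\gamma_{k+1}(F)$ fixes the class of $w'$. It also kills every commutator of $k$ generators, since such a commutator involves at most $2k$ letters. These commutators generate the quotient, so $w'\in\gamma_{k+1}(F)$. By induction, $w'=1$.

Hence $\Gamma(\mathbf V)$ is generated by elements involving at most $2c$ letters. It is invariant under permutations of the letters within each of the three families. So it is determined by its intersection with the finite subgroup of $F$ generated by the $g_j$ and $t_{\lambda i}$ with $j,\lambda,i\le2c$. There are finitely many such intersections, and $\mathbf R(G)$ is small.
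\end{proof}

\begin{proof}[Proof of Corollary~\ref{semigroups}]
Let $\mathcal S_\alpha$ be the semigroup variety generated by $S(D,\zeta^{A_\alpha})$. It lies in $\mathcal{CS}_{pq}$ and contains all rectangular bands. By Remark~\ref{deletion}, $\mathcal S_\alpha^1=\mathbf V_\alpha$. Hence the varieties $\mathcal S_\alpha$ are locally finite and pairwise distinct. They are non-finitely based by Corollary~\ref{CS}(iii) and Theorem~\ref{main}.

If $\mathcal X$ is a proper subvariety of $\mathcal S_\alpha$, then $\mathcal X^1$ is a proper subvariety of $\mathbf V_\alpha$ by Corollary~\ref{CS}(i). So $\mathcal X^1$ is finitely based, and then $\mathcal X$ is finitely based by Corollary~\ref{CS}(ii).
\end{proof}

\end{document}
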